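\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\ybf}{\mathbf{y}}
\newcommand{\zbf}{\mathbf{z}}
\newcommand{\ubf}{\mathbf{u}}
\newcommand{\wbf}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\title{Depinning of discommensurations\\ by comparison with periodic states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tilted Frenkel-Kontorova chain of mean spacing $\omega$ starts to slide when the tilt $F$ exceeds a depinning force $F_d(\omega)$. Baesens, MacKay and Qin showed that $F_d$ has one-sided limits $F_d(p/q\pm)$ at each rational, generically lying strictly between $0$ and $F_d(p/q)$. They obtained equilibrium discommensurations for $0<F\le F_d(p/q\pm)$ and, outside a doubly degenerate case, periodically sliding ones for $F_d(p/q\pm)<F<F_d(p/q)$.

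In this paper we derive these results from the depinning transition of periodic chains, using three elementary comparison lemmas. The argument needs no non-degeneracy, so it removes the exceptional case and answers a question of those authors. It also shows that the sliding discommensuration can be chosen with speed at least $F-F_d(p/q\pm)$. Finally, we recover their characterisation of $F_d(p/q\pm)=0$ by invariant circles.
\end{abstract}

{\noindent\bf Keywords:} Frenkel-Kontorova Chain, Discommensuration, Depinning Force, Comparison Principle, Invariant Circle.

\section{Introduction}

A Frenkel-Kontorova (FK) chain is specified by a $C^2$ energy function $h:\R^2\to\R$ such that
$$h(x+1,x'+1)=h(x,x'),\qquad h_{12}\le -c<0,$$
where subscripts denote partial derivatives. Under a tilt $F\ge0$, a configuration $\xbf=(x_n)\in\R^\Z$ moves by
\begin{equation}\label{flow}
\dot x_n=F-R_n(\xbf),
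\end{equation}
where
$$R_n(\xbf)=R(x_{n-1},x_n,x_{n+1})=h_2(x_{n-1},x_n)+h_1(x_n,x_{n+1}).$$
The function $R$ is strictly decreasing in its first and third arguments. An {\em equilibrium} at tilt $F$ is a configuration with $R_n(\xbf)=F$ for every $n$. Those at tilt $0$ correspond to the orbits of the area-preserving twist map of the cylinder given by $\Phi(x,-h_1(x,x'))=(x',h_2(x,x'))$.

We compare configurations site by site. Thus $\xbf<\ybf$ means $\xbf\le\ybf$ and $\xbf\ne\ybf$, while $\xbf\ll\ybf$ means strict inequality at every site. The {\em translates} of $\xbf$ are the sequences $(x_{n+m}+l)_{n\in\Z}$ with $m,l\in\Z$. If they are totally ordered, $\xbf$ is called {\em Birkhoff}, and it then has a {\em mean spacing} $\omega=\lim_{|n|\to\infty}x_n/n$. Fix a rational $p/q$ in lowest terms with $q>0$, and put
$$(S\xbf)_n=x_{n+q}-p.$$
A configuration is of {\em type $(p,q)$} if $S\xbf=\xbf$.

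The {\em depinning force} $F_d(\omega)$ is the largest tilt at which there is a Birkhoff equilibrium of mean spacing $\omega$. Beyond it the chain slides periodically. This picture goes back to \cite{Mi,FM}. It was established in \cite{BM} for rational $\omega$ and in \cite{Q,QW} for irrational $\omega$. We use only the rational case.

Let $\xbf^-<\xbf^+$ be Birkhoff equilibria of type $(p,q)$. An {\em advancing discommensuration} between them is a solution of (\ref{flow}) such that, for every $t\in\R$,
$$\xbf^-<\xbf(t)<\xbf^+\qquad\mbox{and}\qquad x_n(t)-x_n^\pm\to0\ \mbox{ as }n\to\pm\infty.$$
We call it an {\em equilibrium} advancing discommensuration if it is a Birkhoff equilibrium. We call it {\em periodically sliding}, with speed $1/T$, if $\xbf(t+T)=S\xbf(t)$ for some $T>0$ and all $t$. {\em Retreating} discommensurations are defined by exchanging the two ends of the chain and replacing $S$ by $S^{-1}$.

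Our purpose is to give short proofs of the three theorems of Baesens, MacKay and Qin \cite{BMQ}, in the following forms. The main one is Theorem B, whose thresholds are supplied by Theorem A.

\begin{thmA}
The one-sided limits $F_d(p/q\pm)$ of $F_d$ at $p/q$ exist and satisfy
$$0\le F_d(p/q\pm)\le F_d(p/q).$$
The second inequality is strict whenever $h$ is $C^3$ and $F_d(p/q)>0$. For $3\le r\le\infty$, both are strict for a $C^r$-open and dense set of $h$.
\end{thmA}

Let $\mathcal R$ be Mather's space of rotation symbols \cite{Mat}: the real line with each rational $p/q$ replaced by three points $p/q-<p/q<p/q+$, in the order topology.

\begin{corollary}\label{cor}
$F_d$ is continuous on $\mathcal R$.
\end{corollary}

\begin{thmB}
{\rm (i)} If $0<F\le F_d(p/q+)$, then {\rm (\ref{flow})} has an equilibrium advancing discommensuration.

{\rm (ii)} If $F_d(p/q+)<F<F_d(p/q)$, then {\rm (\ref{flow})} has a periodically sliding advancing discommensuration with speed
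$$1/T\ge F-F_d(p/q+).$$

Both statements hold for retreating discommensurations, with $F_d(p/q-)$ in place of $F_d(p/q+)$.
\end{thmB}

In \cite{BMQ}, the existence statement in (ii) comes with an alternative: there might instead be a degenerate periodic equilibrium together with a degenerate equilibrium discommensuration. The fourth open question there asks whether this alternative can be dropped. Theorem B shows that it can.

\begin{thmC}
$F_d(p/q+)=0$ if and only if $\Phi$ has a homotopically non-trivial invariant circle on which every orbit is either of type $(p,q)$ or an equilibrium advancing discommensuration. The same holds for $F_d(p/q-)$ and retreating discommensurations.
\end{thmC}

The proofs in \cite{BMQ} are based on invariant ordered circles of the flow on an infinite-dimensional space. These come from Schauder's theorem \cite{QW} and Hausdorff limits. They are then analysed by gluing constructions, two Morse index theorems and a spectral argument in $\ell^2$. Genericity is obtained from transversality and bifurcation theory.

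None of these tools is needed here. The limits exist because of one inequality, (\ref{key}). For Theorem B(ii) we take sliding periodic chains whose mean spacings are Farey neighbours of $p/q$. While such a chain moves from $\xbf$ to $S\xbf$, the particles in one period travel a total distance of exactly $1$. If this took a long time, the chain would at some instant be almost in equilibrium, which is impossible well above its depinning force. The time is therefore bounded, and we can pass to the limit.

\medskip
\noindent{\bf Remark:} Several ingredients have precedents. Farey neighbours, comparison at a point of contact, and a version of Lemma~\ref{super} with a different proof all occur in \cite{BMQ}. Our proof of the ``only if'' part of Theorem C follows the plan of \cite{QW,BMQ}, with circle maps in place of ordered circles. For $p/q=0/1$ and a bistable force, fronts were constructed as limits of hull functions by Al Haj, Forcadel and Monneau \cite{AFM}. Their speed is studied in \cite{AM}, where it is shown to be non-zero at the critical force for the sinusoidal chain; compare Proposition~\ref{none}.

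Inequality (\ref{key}) is of the same kind as Mather's modulus of continuity for the Peierls barrier \cite{Mat}, and continuity of $F_d$ at irrationals is due to \cite{QW,WMWQ}. We also recall a two-sided estimate $|F_d(\omega)-F_d(p/q+)|\le C(q\omega-p)$ of Qin and Zhou \cite{QZ}, with an application to generic positivity of $F_d(0/1+)$. We cite that work from memory, do not use it, and claim no priority for estimates of this form.

\medskip
Section~\ref{sec:pre} lists the known facts that we use. Section~\ref{sec:comp} contains the three comparison lemmas, Section~\ref{sec:pf} the proofs of the theorems, and Section~\ref{sec:dis} some comments.

\section{Preliminaries}\label{sec:pre}

\subsection{Birkhoff configurations and circle maps}

We need three standard facts about a Birkhoff configuration $\xbf$ of mean spacing $\omega$; see \cite{Ban,Go}.
\begin{itemize}
\item[(B1)] $|x_{n+m}-x_n-m\omega|\le1$ for all $m,n$.
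\item[(B2)] For integers $m,l,n$, if $m\omega+l>0$ then $x_{n+m}+l\ge x_n$, and if $m\omega+l<0$ then $x_{n+m}+l\le x_n$.
\item[(B3)] A sequence of Birkhoff configurations with $x_0\in[0,1]$ and mean spacings tending to $\omega$ has a pointwise convergent subsequence. The limit is Birkhoff with mean spacing $\omega$.
\end{itemize}

Fix $L\ge|p/q|+2$. All mean spacings and rotation numbers below lie in $[-L,L]$. By (B1), consecutive triples of our Birkhoff configurations then belong to
$$\Sigma=\{(\xi,\eta,\zeta): |\eta-\xi|\le L+1,\ |\zeta-\eta|\le L+1\}.$$
This set is convex, and compact modulo $(1,1,1)$. Let $K$ bound the absolute values of $R$ and its three partial derivatives on $\Sigma$. It depends only on $h$ and $L$.

\begin{lemma}\label{ends}
Let $\xbf$ be Birkhoff with mean spacing $p/q$. The limits $\xbf^\pm=\lim_{j\to\pm\infty}S^j\xbf$ exist and are Birkhoff of type $(p,q)$, and $x_n-x_n^\pm\to0$ as $n\to\pm\infty$. If $\xbf$ is an equilibrium, so are $\xbf^\pm$. Moreover, $\xbf^-<\xbf<\xbf^+$ if and only if $S\xbf>\xbf$.
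\end{lemma}

\begin{proof}
Since $S\xbf$ is comparable with $\xbf$, the sequence $S^j\xbf$ is monotone in $j$. It is bounded at each site by (B1). So the limits exist, are fixed by $S$, and satisfy $x_{n+jq}-x^\pm_{n+jq}=(S^j\xbf)_n-x_n^\pm\to0$ as $j\to\pm\infty$. The Birkhoff and equilibrium properties pass to pointwise limits. The last assertion follows from monotonicity in $j$.
\end{proof}

By a {\em circle map} we mean an increasing homeomorphism $g$ of $\R$ with $g(x+1)=g(x)+1$. Its orbits are Birkhoff, with mean spacing equal to the rotation number $\rho(g)$. The rotation number is continuous under uniform convergence \cite{KH}, and
\begin{equation}\label{rot}
\min_x\,(g^q(x)-x)\le q\rho(g).
\end{equation}
We put
$$E(g)=\max_x R(g^{-1}(x),x,g(x)).$$

\subsection{Gradient flow and depinning force}

The only result on the dynamics that we import is the following one, which concerns a system of $Q$ ordinary differential equations.

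\begin{proposition}[Baesens and MacKay \cite{BM}]\label{BM}
For each $\omega=P/Q$ in lowest terms there is a threshold $F_d(\omega)\ge0$ with these properties.

{\rm (i)} For $0\le F\le F_d(\omega)$ there is a Birkhoff equilibrium of type $(P,Q)$.

{\rm (ii)} For $F>F_d(\omega)$ there is no equilibrium of type $(P,Q)$, and {\rm (\ref{flow})} has a sliding solution $x_n(t)=X(n\omega+vt)$. Here $v>0$, and the hull function $X$ is $C^1$ and strictly increasing, with $X(s+1)=X(s)+1$.
\end{proposition}

By Lemma~\ref{ends}, this threshold is the depinning force defined in the Introduction. By (i) and (B3), for every real $\omega$ the tilts admitting a Birkhoff equilibrium of mean spacing $\omega$ form a compact set containing $0$, so $F_d(\omega)$ is well defined. Applying (B3) to equilibria at the tilts $F_d(\omega')$ gives
\begin{equation}\label{usc}
\limsup_{\omega'\to\omega}F_d(\omega')\le F_d(\omega).
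\end{equation}

The states of a sliding solution are the orbits of the circle map $g(x)=X(X^{-1}(x)+\omega)$. Since $\dot x_n\ge0$, this map satisfies
\begin{equation}\label{hull}
\rho(g)=\omega,\qquad E(g)\le F.
\end{equation}

Choose integers $P_k$ and $Q_k>0$ with $Q_k\to\infty$ and
\begin{equation}\label{farey}
qP_k-pQ_k=1.
\end{equation}
The fractions $\omega_k=P_k/Q_k$ are upper Farey neighbours of $p/q$, and $\omega_k\to p/q$.

Replacing $h(x,x')$ by $h(x',x)$ and $x_n$ by $x_{-n}$ preserves (\ref{flow}) and $K$. It changes the sign of mean spacings and exchanges advancing with retreating. We therefore prove the theorems only for $p/q+$.

\section{Three comparison lemmas}\label{sec:comp}

The first lemma bounds the depinning force from below.

\begin{lemma}\label{super}
If $\ybf$ is any configuration of type $(P,Q)$, with $P/Q$ in lowest terms, then $F_d(P/Q)\ge\min_nR_n(\ybf)$.
\end{lemma}

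\begin{proof}
Let $F>F_d(P/Q)$ and let $\xbf(t)$ be the sliding solution. The difference $x_n(t)-y_n$ is $Q$-periodic in $n$. Its maximum over $n$ is continuous in $t$ and runs from $-\infty$ to $+\infty$. So for some $t$ and $n$ we have $\xbf(t)\le\ybf$ and $x_n(t)=y_n$. Then $R_n(\ybf)\le R_n(\xbf(t))\le F$. Now let $F\searrow F_d(P/Q)$.
\end{proof}

The second bounds it from above.

\begin{lemma}\label{trap}
If $g$ is a circle map and $p/q<\omega<\rho(g)$, then
$$F_d(\omega)\le E(g)+K(q\rho(g)-p).$$
\end{lemma}

\begin{proof}
Put $\eps=q\rho(g)-p>0$. Suppose that $\ybf$ is a Birkhoff equilibrium of mean spacing $\omega$ at a tilt $F>E(g)+K\eps$. If $y_n\le g(y_{n-1})$, then $y_{n-1}\ge g^{-1}(y_n)$, so
$$F=R_n(\ybf)\le R(g^{-1}(y_n),y_n,y_{n+1})\le E(g)+K\max\{g(y_n)-y_{n+1},0\}.$$
Thus
$$y_n\le g(y_{n-1})\quad\Longrightarrow\quad y_{n+1}\le g(y_n)-\eps.$$
The hypothesis of this implication holds for some $n$, because $\omega<\rho(g)$. Hence its conclusion holds for all large $n$, and $\omega\le\rho(g-\eps)$.

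On the other hand, (\ref{rot}) gives a point $x$ with
$$(g-\eps)^q(x)\le g^q(x)-\eps\le x+p.$$
So $\rho(g-\eps)\le p/q<\omega$, a contradiction.
\end{proof}

The third lemma will keep our limiting configurations from being periodic. Write
$$\delta(\ybf)=\sup_n\,(y_{n+q}-p-y_n).$$

\begin{lemma}\label{size}
If $\ybf$ is Birkhoff with mean spacing greater than $p/q$, then
$$F_d(p/q)\le\sup_nR_n(\ybf)+3K\delta(\ybf)\qquad\mbox{and}\qquad \inf_nR_n(\ybf)\le3K\delta(\ybf).$$
In particular, if $\ybf$ is an equilibrium at any tilt, then $\delta(\ybf)\ge F_d(p/q)/(6K)$.
\end{lemma}

\begin{proof}
Let $\zbf$ be a Birkhoff equilibrium of type $(p,q)$ at a tilt $G\in[0,F_d(p/q)]$. Put $e_n=y_n-z_n$ and $\delta=\delta(\ybf)>0$. Then $e_{n+q}\le e_n+\delta$, and $e_n\to\pm\infty$ as $n\to\pm\infty$. By the mean value theorem in $\Sigma$,
$$R_n(\ybf)-G=-\alpha_ne_{n-1}+\beta_ne_n-\gamma_ne_{n+1},\qquad \alpha_n,|\beta_n|,\gamma_n\in[0,K].$$

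At the first $n$ with $e_n>0$ we have $e_{n-1}\le0$, $e_n\le e_{n-q}+\delta\le\delta$ and $e_{n+1}\le e_{n+1-q}+\delta\le2\delta$. Hence $R_n(\ybf)\ge G-3K\delta$. Taking $G=F_d(p/q)$ gives the first inequality.

At the last $n$ with $e_n<0$ we have in the same way $e_{n+1}\ge0$, $e_n\ge-\delta$ and $e_{n-1}\ge-2\delta$. Hence $R_n(\ybf)\le G+3K\delta$. Taking $G=0$ gives the second.
\end{proof}

\section{Proofs of main results}\label{sec:pf}

\subsection{Preparation}

\begin{proposition}\label{exist}
If $F_d(p/q)>0$ and $0\le F\le\liminf_kF_d(\omega_k)$, there is an equilibrium advancing discommensuration at tilt $F$.
\end{proposition}

\begin{proof}
Let $\ybf^k$ be a Birkhoff equilibrium of type $(P_k,Q_k)$ at the tilt $\min\{F,F_d(\omega_k)\}$. These tilts tend to $F$. By Lemma~\ref{size} we can translate $\ybf^k$ so that
\begin{equation}\label{norm}
y_0^k\in[0,1],\qquad y_q^k-p-y_0^k\ge F_d(p/q)/(6K)>0.
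\end{equation}
A limit $\ybf$ given by (B3) is a Birkhoff equilibrium at tilt $F$ with mean spacing $p/q$ and $(S\ybf)_0>y_0$. So $S\ybf>\ybf$, and Lemma~\ref{ends} applies.
\end{proof}

The next proposition is used only for the strictness assertions of Theorem A. For $p/q=0/1$ and $h=\frac12(x'-x)^2+V(x)$, it is the observation that an equilibrium at tilt $\max V'$ is a concave sequence, hence constant if bounded. The proof carries this observation over to general $h$ and $p/q$.

\begin{proposition}\label{none}
If $h$ is $C^3$, there is no equilibrium advancing discommensuration at the tilt $F=F_d(p/q)$.
\end{proposition}

\begin{proof}
Suppose that $\ybf$ is one, and let $\zbf<\ybf$ be its limit at $-\infty$.

Identify the configurations of type $(p,q)$ with $\R^q$. There $\mathbf R=(R_1,\dots,R_q)$ is the gradient of $\sum_{n=1}^qh(x_n,x_{n+1})$. Its derivative $H$ at $\zbf$ is symmetric and irreducible, with non-positive off-diagonal entries. By the Perron-Frobenius theorem, the lowest eigenvalue $\lambda$ of $H$ is simple and has an eigenvector $\ubf\gg\zero$. Write $\one=(1,\dots,1)$. Since $\mathbf R(\zbf+s\ubf)=F\one+s\lambda\ubf+o(s)$, Lemma~\ref{super} forces $\lambda=0$.

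The range $\ubf^\perp$ of $H$ does not contain $\one$. So the derivative of $(\wbf,G)\mapsto\mathbf R(\wbf)-G\one$ at $(\zbf,F)$ is onto, with kernel spanned by $(\ubf,0)$. The implicit function theorem gives a $C^2$ curve $\wbf(s)$, $|s|\le\sigma$, of configurations of type $(p,q)$ with
$$\wbf(0)=\zbf,\qquad \wbf'(s)\gg\zero,\qquad \mathbf R(\wbf(s))=G(s)\one.$$
By Lemma~\ref{super} again, $G(s)\le F$.

For all $n$ up to some $N$ we can write $y_n=w_n(s_n)$, where $s_n\in[0,\sigma]$ and $s_n\to0$ as $n\to-\infty$. Put
$$A_n(s,t)=-h_{12}(w_n(s),w_{n+1}(t))\,w_n'(s)\,w_{n+1}'(t)>0.$$
After multiplication by $w_n'(s_n)$, the inequality $R_n(\wbf(s_n))\le R_n(\ybf)$ reads
\begin{equation}\label{concave}
J_n:=\int_{s_n}^{s_{n+1}}A_n(s_n,t)\,dt\le\int_{s_{n-1}}^{s_n}A_{n-1}(t,s_n)\,dt\qquad(n<N).
\end{equation}
The $s_n$ are not all zero, because an equilibrium is determined by two consecutive terms. So $s_m<s_{m+1}$ for some $m<N$. By (\ref{concave}), it follows that $s_n<s_{n+1}$ for all $n\le m$.

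The functions $\log A_n$ are $C^1$ and $q$-periodic in $n$. They therefore have a common Lipschitz constant $B$ on $[0,\sigma]^2$ for the $\ell^1$ distance. For $n\le m$ and $s_{n-1}\le t\le s_n$, the distance from $(t,s_n)$ to $(s_{n-1},t)$ is $s_n-s_{n-1}$. Thus (\ref{concave}) gives $J_n\le e^{B(s_n-s_{n-1})}J_{n-1}$, and so
$$0<J_m\le e^{B\sigma}J_n\qquad(n\le m).$$
But $J_n\to0$ as $n\to-\infty$, a contradiction.
\end{proof}

\subsection{Proof of Theorem A and Corollary~\ref{cor}}\label{sec:A}

\noindent{\bf (a) Existence of limits.}
We claim that
\begin{equation}\label{key}
F_d(\omega)\le F_d(\omega')+K(q\omega'-p)\qquad\mbox{for }\ p/q<\omega<\omega'.
\end{equation}
For rational $\omega'$, apply Lemma~\ref{trap} to the circle map (\ref{hull}) of a sliding solution of mean spacing $\omega'$, and let $F\searrow F_d(\omega')$. For irrational $\omega'$, approximate by rationals and use (\ref{usc}).

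In (\ref{key}), take first the upper limit as $\omega\searrow p/q$ and then the lower limit as $\omega'\searrow p/q$. This shows that $F_d(p/q+)$ exists. It is non-negative, and it is at most $F_d(p/q)$ by (\ref{usc}).

\medskip
\noindent{\bf (b) Strictness and genericity.}
If $h$ is $C^3$ and $F_d(p/q+)=F_d(p/q)>0$, then Propositions~\ref{exist} and~\ref{none} contradict each other. This proves the assertion about the second inequality. In particular, both inequalities are strict for every $C^3$ function $h$ with $F_d(p/q+)>0$. It remains to show that this condition is open and dense.

Let $\tilde h$ be another energy function and let $\omega$ be rational. Apply Lemma~\ref{super} for $\tilde h$ to a periodic Birkhoff equilibrium of $h$ at tilt $F_d(\omega)$. This gives
$$\tilde F_d(\omega)\ge F_d(\omega)-\sup_\Sigma|\tilde R-R|.$$
The inequality passes to the limit $\omega\searrow p/q$, which proves openness.

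For density, let $I$ be a non-empty open interval. Choose a smooth $1$-periodic function $V$ with $V'=1$ outside $I+\Z$, and put $\tilde h(x,x')=h(x,x')+\eps V(x)$ with $\eps>0$ arbitrarily small. (For the Whitney topology, multiply $V$ by a cut-off in $x'-x$ equal to $1$ on $[-L-2,L+2]$.) If a Birkhoff equilibrium of $h$ at tilt $0$ has type $(P,Q)$ and avoids $I+\Z$, then $\tilde R_n=\eps$ along it. By Lemma~\ref{super},
\begin{equation}\label{push}
\tilde F_d(P/Q)\ge\eps.
\end{equation}
Every periodic configuration avoids some such set $I+\Z$. So after a first perturbation we may assume that $F_d(p/q)>0$.

Now take Birkhoff equilibria $\ybf^k$ of type $(P_k,Q_k)$ at tilt $0$, translated as in (\ref{norm}). No point $y_n^k+l$ with $n,l\in\Z$ lies in $(y_0^k,\,y_q^k-p)$. Indeed, $n\omega_k+l$ is a multiple of $1/Q_k=q\omega_k-p$, so it is either at most $0$ or at least $q\omega_k-p$. By (B2), or by periodicity in the case of equality, we get $y_n^k+l\le y_0^k$ or $y_n^k+l\ge y_q^k-p$ respectively.

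By (\ref{norm}), infinitely many of these intervals contain a common open interval $I$. For this $I$, (\ref{push}) gives $\tilde F_d(\omega_k)\ge\eps$ for infinitely many $k$. Hence $\tilde F_d(p/q+)\ge\eps$, which proves density.

\medskip
\noindent{\bf (c) Proof of Corollary~\ref{cor}.}
Let $\omega$ be irrational and $0<\eta<1$, and take $L=|\omega|+3$. Choose convergents $p/q<\omega<p'/q'$ with $q\omega-p<\eta$ and $p'-q'\omega<\eta$. For $\theta<\theta'$ close enough to $\omega$, (\ref{key}) and its mirror image give
$$-K\eta\le-K(p'-q'\theta)\le F_d(\theta)-F_d(\theta')\le K(q\theta'-p)\le K\eta.$$
So $F_d$, as a function on $\R$, is continuous at irrationals. By (a) it has one-sided limits at rationals. Its values at the added symbols are these limits, and the rationals themselves are isolated in $\mathcal R$. Continuity on $\mathcal R$ follows. \qed

\subsection{Proof of Theorem B}\label{sec:B}

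(i) Here $F_d(p/q)\ge F_d(p/q+)\ge F>0$, so Proposition~\ref{exist} applies.

\medskip
\noindent (ii) For large $k$ we have $F>F_d(\omega_k)$. Let $x_n^k(t)=X_k(n\omega_k+v_kt)$ be the sliding solution, and put $T_k=(q\omega_k-p)/v_k>0$. Then
\begin{equation}\label{shift}
\xbf^k(t+T_k)=S\xbf^k(t).
\end{equation}
As $\xbf^k(0)$ has type $(P_k,Q_k)$, (\ref{shift}) and (\ref{farey}) give
$$\int_0^{T_k}\sum_{n=1}^{Q_k}\dot x_n^k(t)\,dt=\sum_{n=1}^{Q_k}\bigl(x_{n+q}^k(0)-x_n^k(0)-p\bigr)=qP_k-pQ_k=1.$$
At some time $t$ the integrand equals $1/T_k$. Its terms are non-negative, so at that time $R_n(\xbf^k(t))\ge F-1/T_k$ for every $n$. Lemma~\ref{super} now yields
\begin{equation}\label{speed}
1/T_k\ge F-F_d(\omega_k).
\end{equation}
The right side tends to $F-F_d(p/q+)>0$, so the $T_k$ are bounded.

Since $R_n(\xbf^k(0))\le F$ for all $n$, Lemma~\ref{size} gives
$$\delta(\xbf^k(0))\ge\delta_0:=\frac{F_d(p/q)-F}{3K}>0.$$
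After translating $\xbf^k$, we therefore have
$$x_0^k(0)\in[0,1],\qquad x_0^k(T_k)-x_0^k(0)\ge\delta_0.$$
All the velocities lie in $[0,F+K]$. By (B1) and the Arzel\`a-Ascoli theorem, along a subsequence $T_k\to T$ and each $x_n^k$ converges locally uniformly. The limit $\xbf(t)$ solves (\ref{flow}), as one sees from the integrated equation. It is non-decreasing in $t$, is Birkhoff with mean spacing $p/q$ at every time, and satisfies
$$\xbf(t+T)=S\xbf(t),\qquad x_0(T)-x_0(0)\ge\delta_0.$$
In particular $T>0$, and (\ref{speed}) gives $1/T\ge F-F_d(p/q+)$.

Apply Lemma~\ref{ends} to $\xbf(t)$. Because $S^j\xbf(t)=\xbf(t+jT)$ and the solution is monotone, the resulting configurations of type $(p,q)$ are $\xbf^\pm=\lim_{s\to\pm\infty}\xbf(s)$, whatever $t$ is. They are distinct, since $x_0^+-x_0^-\ge\delta_0$. So for every $t$ we have $S\xbf(t)>\xbf(t)$, and hence $\xbf^-<\xbf(t)<\xbf^+$, with the required limits as $n\to\pm\infty$.

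Finally, $\dot x_n(s)\to F-R_n(\xbf^\pm)$ as $s\to\pm\infty$. These limits vanish because $x_n$ is bounded. Thus $\xbf^\pm$ are equilibria. \qed

\subsection{Proof of Theorem C}

By Birkhoff's theorem (see \cite{He}), a homotopically non-trivial invariant circle of an area-preserving twist map is the graph of a Lipschitz function. For $\Phi$, such circles are therefore exactly the graphs of $x\mapsto-h_1(x,g(x))$, where $g$ is a circle map all of whose orbits are equilibria at tilt $0$. By Lemma~\ref{ends}, a circle as in Theorem C exists if and only if some circle map $g$ satisfies
\begin{equation}\label{circle}
R(g^{-1}(x),x,g(x))=0\ \mbox{ and }\ g^q(x)\ge x+p\ \mbox{ for all }x,\qquad\rho(g)=p/q.
\end{equation}

(i) Suppose that $F_d(p/q+)=0$. Choose tilts $F_k>F_d(\omega_k)$ with $F_k\to0$. Let $X_k$ and $g_k$ be the corresponding hull functions and circle maps. Then $g_k^q(x)\ge x+p$, and $f_k(x):=R(g_k^{-1}(x),x,g_k(x))\le F_k$ by (\ref{hull}). Substituting $x=X_k(s)$, and shifting $s$ by $\omega_k$ in the term containing $h_2$, we find
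$$\int_0^1f_k(x)\,dx=\int_0^1\frac{d}{ds}\,h(X_k(s),X_k(s+\omega_k))\,ds=0.$$

By Helly's selection theorem, along a subsequence $g_k$ and $g_k^{-1}$ converge pointwise to non-decreasing functions $g$ and $\bar g$. The periodic function $f(x)=R(\bar g(x),x,g(x))$ is non-positive, and it has mean zero by bounded convergence. So $f=0$ almost everywhere, and both one-sided limits of $f$ vanish at every point.

A jump of $g$ or $\bar g$ would produce a downward jump of $f$, since $R$ is strictly decreasing in both outer arguments. Hence $g$ and $\bar g$ are continuous, and $f=0$ everywhere. Monotone functions with a continuous limit converge uniformly on compact intervals. Therefore $\bar g=g^{-1}$, and $g$ satisfies (\ref{circle}).

\medskip
(ii) Conversely, let $g$ satisfy (\ref{circle}). For $\eps>0$ we have $(g+\eps)^q(x)\ge x+p+\eps$, so $\rho(g+\eps)>p/q$ by (\ref{rot}). Lemma~\ref{trap} gives
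$$F_d(p/q+)\le E(g+\eps)+K\bigl(q\rho(g+\eps)-p\bigr).$$
Both terms on the right tend to $0$ with $\eps$. \qed

\section{Discussion}\label{sec:dis}

We have shown that periodically sliding discommensurations exist throughout the interval $F_d(p/q\pm)<F<F_d(p/q)$, for every $C^2$ energy function with the periodicity and twist properties. Each end of the interval has one role. The condition $F>F_d(p/q\pm)$ keeps the approximating waves from stopping, by Lemma~\ref{super}. The condition $F<F_d(p/q)$ keeps them from flattening, by Lemma~\ref{size}.

We add two technical comments.
\begin{enumerate}
\item Theorem B depends only on Sections~\ref{sec:pre} and~\ref{sec:comp}, Proposition~\ref{exist}, and Sections~\ref{sec:A}(a) and~\ref{sec:B}. No initial value problem for an infinite chain is solved, so $h$ need not be modified to have bounded second derivative.
\item Theorem B is an existence statement. The examples in \cite{BMQ} show that equilibrium and sliding discommensurations can coexist on either side of $F_d(p/q\pm)$.
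\end{enumerate}

Two questions are left open by our arguments.
\begin{enumerate}
\item Proposition~\ref{none} uses a third derivative of $h$. Can $F_d(p/q+)=F_d(p/q)>0$ occur when $h$ is only $C^2$?
\item Does the whole sequence $T_k$ converge, and is the resulting speed the largest that a periodically sliding advancing discommensuration between stable equilibria can have?
\end{enumerate}

\begin{thebibliography}{WMWQ}
\bibitem[AFM]{AFM} M. Al Haj, N. Forcadel and R. Monneau, Existence and uniqueness of traveling waves for fully overdamped Frenkel-Kontorova models, {\em Arch. Ration. Mech. Anal.} 210 (2013), 45--99.
\bibitem[AM]{AM} M. Al Haj and R. Monneau, Velocity diagram of traveling waves for discrete reaction-diffusion equations, arXiv:2209.04637.
\bibitem[BM]{BM} C. Baesens and R. S. MacKay, Gradient dynamics of tilted Frenkel-Kontorova models, {\em Nonlinearity} 11 (1998), 949--964.
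\bibitem[BMQ]{BMQ} C. Baesens, R. S. MacKay and W.-X. Qin, Depinning of discommensurations for tilted Frenkel-Kontorova chains, arXiv preprint, August 2024.
\bibitem[Ban]{Ban} V. Bangert, Mather sets for twist maps and geodesics on tori, {\em Dynamics Reported} 1 (1988), 1--56.
\bibitem[FM]{FM} L. M. Flor\'{\i}a and J. J. Mazo, Dissipative dynamics of the Frenkel-Kontorova model, {\em Adv. Phys.} 45 (1996), 505--598.
\bibitem[Go]{Go} C. Gol\'e, {\em Symplectic Twist Maps: Global Variational Techniques}, World Scientific, 2001.
\bibitem[He]{He} M. R. Herman, Sur les courbes invariantes par les diff\'eomorphismes de l'anneau, vol.~1, {\em Ast\'erisque} 103--104 (1983).
\bibitem[KH]{KH} A. Katok and B. Hasselblatt, {\em Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.
\bibitem[Mat]{Mat} J. N. Mather, Modulus of continuity for Peierls's barrier, in {\em Periodic Solutions of Hamiltonian Systems and Related Topics}, Reidel, 1987, 177--202.
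\bibitem[Mi]{Mi} A. A. Middleton, Asymptotic uniqueness of the sliding state for charge-density waves, {\em Phys. Rev. Lett.} 68 (1992), 670--673.
\bibitem[Q]{Q} W.-X. Qin, Dynamics of the Frenkel-Kontorova model with irrational mean spacing, {\em Nonlinearity} 23 (2010), 1873--1886.
\bibitem[QW]{QW} W.-X. Qin and Y.-N. Wang, Invariant circles and depinning transition, {\em Ergodic Theory Dynam. Systems} 38 (2018), 761--787.
\bibitem[QZ]{QZ} W.-X. Qin and T. Zhou, Modulus of continuity for depinning force at rational rotation symbols and application (cited from memory; details not verified).
\bibitem[WMWQ]{WMWQ} K. Wang, X.-Q. Miao, Y.-N. Wang and W.-X. Qin, Continuity of depinning force, {\em Adv. Math.} 335 (2018), 276--306.
\end{thebibliography}

\end{document}
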